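# Induced Representations of the Lie Algebra $gl(\lambda)$: the Determinant, Irreducibility, and the Point $\lambda=\infty$

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** This paper decides which parabolically induced representations of Feigin's Lie algebra $gl(\lambda)$ [1] are irreducible. We treat every $\lambda\in\mathbb C$, every parabolic subalgebra giving finite-dimensional levels, and every character of it. We do the same at $\lambda=\infty$, where $gl(\lambda)$ becomes the Lie algebra of functions on a hyperboloid.

Our starting point is Shoikhet's work [2]. He constructs a $2k$-parameter family of induced representations with a $k$-dimensional first level and poses the problem of finding its reducible members. He solves it for $k=1$ and finite $\lambda$. For $k=1$ and $\lambda=\infty$ he asserts irreducibility for general parameters and deduces a *global identity* for power series. He leaves open its extension to higher derivatives.

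The assertion at $\lambda=\infty$ and the global identity turn out to be false. We prove the statements that replace them.

**0.2.** We use a family of Lie algebras depending on a nonconstant polynomial $T(h)$ and a number $\hbar$ (see Ch. 1, 1.1). For
$$T=\tfrac14\bigl(\lambda(\lambda+2)-h(h+\hbar)\bigr)$$
it gives $gl(\lambda)$ at $\hbar=2$, and the functions on the quadric $4ef+h^2=\lambda(\lambda+2)$ at $\hbar=0$. This is the family of [2, Ch. 3], whose parameter is $\hbar/2$.

The $2k$ parameters of a representation $M(b,N)$ are the coefficients of a monic polynomial $b=\prod_{i=1}^k(h-\alpha_i)$ and of a polynomial $N$ of degree less than $k$. We write $\operatorname{Res}(b,g)=\prod_i g(\alpha_i)$.

**0.3.** In Ch. 1 we prove that the determinant of Shapovalov's form on the $n$th level of $M(b,N)$ is
$$
\Delta_n=\mathrm{const}\cdot\prod_{j\ne0}\operatorname{Res}\bigl(b,\,(bT)(h+j\hbar)\bigr)^{A_j(n)}\prod_{m\in\mathbb Z}\operatorname{Res}\bigl(b,\,N-m\hbar^{-2}Tb'\bigr)^{C_m(n)}. \tag{1}
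$$
The exponents count boxes in plane partitions (Theorem 1). Multiple roots and the exceptional parabolic subalgebras of [2] need no separate treatment. Formula (1) solves Shoikhet's problem for all $k$.

We then pass to arbitrary parabolic subalgebras. For $\hbar\ne0$, an induced representation is irreducible exactly when the subalgebra is a polarization and an explicit integrality obstruction is absent (Theorem 2).

**0.4.** In Ch. 2 we show that on the hyperboloid *no* representation induced from a character of a proper parabolic subalgebra is irreducible (Theorem 3). The representations $M(b,N)$ have infinite length. For general parameters their first singular vector is on level 6.

The global identity must therefore be corrected. Put
$$
G=\prod_{m\ge1}\prod_{j=0}^{m-1}\frac1{1-a^{m-1+j}q^m},\qquad
F_j=\prod_{1\le m\le j}\frac1{(1-q^m)^m}\prod_{m>j}\frac1{(1-q^m)^j(1-aq^m)^{m-j}} .
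$$
For a plane partition $\pi$, let $d_0(\pi)$ count the boxes with three equal coordinates, and let $\nu(\pi)$ count those with pairwise distinct coordinates. Then (Theorem 4)
$$
\frac{dG}{da}\Big|_{a=1}=\frac{dF_0}{da}\Big|_{a=1}+2\sum_{j\ge1}\frac{dF_j}{da}\Big|_{a=1}-\sum_\pi d_0(\pi)q^{|\pi|}+\frac12\sum_\pi\nu(\pi)q^{|\pi|}. \tag{2}
$$
The identity in [2, 0.11] is (2) without the last sum. Its two sides have the coefficients $243$ and $240$ at $q^6$.

**0.5.** The last sum in (2) records the first moment of the Jantzen filtration at $\lambda=\infty$. The question of higher derivatives thus becomes the question of its higher moments. We prove that $G$ governs the whole filtration asymptotically, and we deduce a Gaussian limit law with convergence of all moments (Theorem 5). We do not obtain exact dimensions of the individual layers.

**0.6.** The description of parabolic subalgebras by polynomials and the passage to infinite matrices are due to Kac and Radul [3]. For $gl(\lambda)$, see also [2, 5].

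For $W_{1+\infty}$, which corresponds to constant $T$, a determinant of the shape (1) was found by Awata, Fukuma, Matsuo and Odake [4]. We claim nothing new in that case. Formula (1) adds the zeros of $T$ and the dependence on $\hbar$.

Away from the zeros of $T$, our local algebras are truncated current algebras. Their highest weight theory is studied in [6, 7], and an irreducibility criterion for parabolic filtrations is given in [8].

The statistic $\nu$ was suggested by Procházka's description [9] of the degenerations of the deformed $W_{1+\infty}$ through boxes of plane partitions. The Gaussian law for the coefficients of $G$ is due to Morrison [12]. Our contribution is its transfer to the Jantzen filtration.

## Chapter 1. The Lie Algebra $gl(\lambda)$: Shapovalov's Form and Irreducibility

### 1. Induced Representations and Their Local Form

**1.1.** Consider the associative algebra generated by $e,f,h$ with the relations
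$$
e\,p(h)=p(h-\hbar)\,e,\quad f\,p(h)=p(h+\hbar)\,f,\quad fe=T(h),\quad ef=T(h-\hbar).
$$
It is the direct sum of $\mathfrak g_0=\mathbb C[h]$ and the spaces $\mathfrak g_m=e^m\mathbb C[h]$, $\mathfrak g_{-m}=\mathbb C[h]f^m$ for $m>0$. Its structure constants are polynomial in $\hbar$ and in the coefficients of $T$, and it is commutative at $\hbar=0$. Hence
$$[x,y]=(xy-yx)/\hbar$$
defines a Lie algebra $\mathfrak g$ for every $\hbar$, including $\hbar=0$.

Let $\mathfrak n_\pm=\bigoplus_{m>0}\mathfrak g_{\pm m}$. Let $\sigma$ be the anti-involution that fixes $h$ and exchanges $e$ and $f$.

**1.2.** A subalgebra $\mathfrak p\supset\mathfrak g_0\oplus\mathfrak n_+$ is *parabolic* if it meets every $\mathfrak g_{-m}$ nontrivially. It is graded, since it contains $h$. Commuting with $\mathfrak g_0$ shows that
$$\mathfrak p\cap\mathfrak g_{-m}=b_m\mathbb C[h]f^m$$
for a monic polynomial $b_m$.

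For a character $\chi$ of $\mathfrak p$, put $M(\mathfrak p,\chi)=U(\mathfrak g)\otimes_{U(\mathfrak p)}\mathbb C_\chi$, with highest weight vector $v$. Its levels are finite-dimensional eigenspaces of $h$. Shapovalov's form is defined by $\langle v,v\rangle=1$ and $\langle xu,u'\rangle=\langle u,\sigma(x)u'\rangle$. It is symmetric, and its kernel is the maximal proper submodule.

Extend $\chi$ by zero to $\mathfrak n_-$, and put
$$\omega(x,y)=\chi([x,y]),\qquad \varphi(p)=\omega(e,pf).$$
We have $f^me^m=T_m:=\prod_{l=0}^{m-1}T(h+l\hbar)$. Thus $[e^mg,pf^m]$ is the difference $(pgT_m)(h-m\hbar)-(pgT_m)(h)$ divided by $\hbar$. Telescoping gives
$$
\omega(e^mg,\,pf^m)=\sum_{l=0}^{m-1}\varphi\Bigl(\frac{(pgT_m)(h-l\hbar)}{T(h)}\Bigr). \tag{3}
$$
The division only removes one factor of $T_m(h-l\hbar)$.

The functional $\varphi$ vanishes on the ideal $(b_1)$. So there is a unique $N$ with $\deg N<\deg b_1$ such that $\varphi(p)$ is the sum of the finite residues of $pN\,dh/b_1$.

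The subalgebras of [2] are the $\mathfrak p_b$ given by
$$b_m=b(h)b(h+\hbar)\cdots b(h+(m-1)\hbar),\qquad k=\deg b\ge1 .$$
For them every $N$ occurs, by (3) and the injectivity of $p\mapsto[e,pf]$. Also $N$ determines $\chi$ up to a character of $\mathfrak g$, which does not affect the form. We write $M(b,N)$ for the induced representation.

The ordered monomials in the elements $h^jf^m$, $0\le j<km$, form a basis of $M(b,N)$. By (3), the Gram matrix in this basis is polynomial in $\hbar$ and in the coefficients of $T,b,N$. We denote its determinant on level $n$ by $\Delta_n$.

**1.3.** Let $R=\prod_{a\in\mathbb C}\mathbb C[[h-a]]$, with idempotents $1_a$. Let $R^0$ be the ideal of finitely supported elements. Replacing $\mathbb C[h]$ by $R$ or $R^0$ gives Lie algebras $\hat{\mathfrak g}\supset\hat{\mathfrak p}$ and $\mathfrak g^0\supset\mathfrak p^0$.

The functional $\varphi$ extends to $R$ through $R/(b_1)=\mathbb C[h]/(b_1)$, and (3) extends $\omega$ to $\hat{\mathfrak g}$. Since $\mathbb C[h]$ is dense in $R$, this extension is a 2-cocycle vanishing on $\hat{\mathfrak p}\times\hat{\mathfrak p}$.

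Let $U_\omega$ denote the enveloping algebra with the relations $xy-yx=[x,y]+\omega(x,y)$. The substitution $x\mapsto x-\chi(x)$ identifies $M(\mathfrak p,\chi)$ with the $U_\omega(\mathfrak g)$-module induced from the trivial $\mathfrak p$-module.

**Lemma 1.** *The modules induced in this way for $\mathfrak g$, $\hat{\mathfrak g}$ and $\mathfrak g^0$ are the same graded space with the same form.*

*Proof.* By the Chinese remainder theorem, $\mathfrak g/\mathfrak p=\hat{\mathfrak g}/\hat{\mathfrak p}=\mathfrak g^0/\mathfrak p^0$. By the Poincaré–Birkhoff–Witt (PBW) theorem, the natural maps from the first and third modules to the second are bijective. They preserve the form, by its uniqueness. ∎

**1.4.** Let $\hbar\ne0$. Make $\mathbb C$ into a graph by joining $a+\hbar$ to $a$ with an edge named $a$. Number the vertices of a component as $a_i=a_0-i\hbar$. For $i\le j$, put
$$X_{ij}=e^{j-i}1_{a_j},\qquad X_{ji}=1_{a_j}f^{j-i}.$$
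The element $t=\sum_i(h-a_i)1_{a_i}$ is central, and
$$
X_{ij}X_{jl}=X_{il}\prod_aT(a+t), \tag{4}
$$
where $a$ runs over the edges traversed twice by the path $i\to j\to l$.

We use $x\mapsto x/\hbar$ to identify $\mathfrak g^0$ with the direct sum, over components, of the algebras $\bigoplus X_{ij}\mathbb C[[t]]$ under the ordinary commutator. Thus $1_{a_j}f^{j-i}\in\mathfrak g^0$ acts as $\hbar^{-1}X_{ji}$.

Choose functionals $\chi_i$ on $\mathbb C[[t]]$, each vanishing on some power of the ideal $(t)$, such that
$$(\chi_i-\chi_{i+1})\bigl(T(a+t)p\bigr)=\hbar^2\varphi(p1_a),\qquad a=a_{i+1}.$$
By (3), the cocycle $\omega$ becomes the value on commutators of the weight $X_{ii}p\mapsto\chi_i(p)$. If $a=a_{i+1}$ is a simple root of $b_1$ and $T(a)\ne0$, then $(\chi_i-\chi_{i+1})(p)=\mu(a)p(0)$, where
$$
\mu(a)=\frac{\hbar^2N(a)}{b_1'(a)T(a)}. \tag{5}
$$

### 2. The Determinant of Shapovalov's Form

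**2.0.** We regard a plane partition $\pi$ as a finite set of boxes $(x,y,z)\in\mathbb Z_{>0}^3$. Put
$$
\operatorname{tr}_j(\pi)=\#\{\text{boxes with }x-y=j\},\qquad d_m(\pi)=\#\{\text{boxes with }x=y,\ z-x=m\}.
$$
The boxes with $x=y$ form a Young diagram $\kappa(\pi)$, and $d_m$ is the length of its $m$th diagonal.

Let $A_j(n)$ and $C_m(n)$ be the sums of $\operatorname{tr}_j(\pi^1)$ and $d_m(\pi^1)$ over all $k$-tuples $(\pi^1,\dots,\pi^k)$ of total size $n$. In particular, $\sum_mC_m(n)=A_0(n)$. We write $Z(q)=\prod_{m\ge1}(1-q^m)^{-m}=\sum_\pi q^{|\pi|}$.

**2.1. Theorem 1.** *For all $T,b,N$ and $\hbar\ne0$, the determinant $\Delta_n$ is given by (1). The constant is nonzero and depends only on $k$ and $n$.*

Each exponent in (1) is positive for large $n$. This gives the following criterion.

**Corollary.** *For $\hbar\ne0$, the representation $M(b,N)$ is irreducible if and only if $b(h)$ is coprime to all the polynomials*
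$$b(h+j\hbar),\quad T(h+j\hbar)\quad(j\in\mathbb Z\setminus\{0\}),\qquad \hbar^2N-mTb'\quad(m\in\mathbb Z).$$

For $k=1$ this is Theorems 1 and 2 of [2, Ch. 2] together. The quantities denoted there by $T_1(\alpha+2)$ and $\chi(h)$ are our $T(\alpha)$ and $4N$. The rest of this section proves Theorem 1.

**2.2.** Let $Ind_\mu$ be the $gl_\infty$-module induced from the maximal parabolic subalgebra attached to one edge, with label $\mu$ on that edge and zero on the others. Let $(\ ,\ )_\mu$ be its form for the usual transposition.

The module is a polynomial ring in variables $y_{ll'}$, $l,l'\ge0$. Here $y_{ll'}$ is the lower triangular matrix unit covering the distinguished edge, $l$ edges on one side, and $l'$ edges on the other. It has level $l+l'+1$.

Under the Levi subalgebra this ring is the sum, over Young diagrams $\kappa$, of the products $S_\kappa\otimes S_\kappa$ of Schur modules. We use the following known result ([10]; also [2, Ch. 1, (8)]). These summands are orthogonal. On the summand $\kappa$, the form is $\prod_m(\mu-m)^{d_m(\kappa)}$ times the Fischer form $(p,g)\mapsto(p(\partial)g)(0)$. The latter is positive definite on real polynomials.

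Pairs of Gelfand–Tsetlin patterns of shape $\kappa$ are the same as plane partitions with $\kappa(\pi)=\kappa$. Hence there is a real orthogonal weight basis $u_\pi$, independent of $\mu$, with
$$
(u_\pi,u_\pi)_\mu=\prod_m(\mu-m)^{d_m(\pi)}. \tag{6}
$$
The weight of $u_\pi$ covers the $j$th edge from the distinguished one $\operatorname{tr}_j(\pi)$ times.

In a tensor product of $k$ such modules, let $E_m(n)$ count the occurrences of one fixed variable of level $m$ in all monomials of level $n$. In each factor, $\max(m-|j|,0)$ variables of level $m$ cover the $j$th edge. Therefore
$$
A_j(n)=\sum_{m>|j|}(m-|j|)E_m(n),\qquad \sum_nE_m(n)q^n=Z(q)^k\frac{q^m}{1-q^m}. \tag{7}
$$

**2.3.** Both sides of (1) are polynomial in $\hbar^{\pm1}$ and in the coefficients of $T,b,N$. We may therefore assume that the $\alpha_i$ lie in distinct cosets modulo $\hbar\mathbb Z$, none of which contains a root of $T$.

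The other cosets and the multiples of $t$ then span an ideal of $\mathfrak g^0$. It lies in $\mathfrak p^0$ and in the kernel of $\omega$, so it acts by zero. By Lemma 1,
$$M(b,N)=\bigotimes_iInd_{\mu(\alpha_i)}.$$
For $i<j$, the element $X_{ji}$ becomes a matrix unit. By (4), $X_{ij}$ becomes its transpose times the product of $T(a)$ over the covered edges. Hence
$$
\langle u,u'\rangle=(\Theta u,u'), \tag{8}
$$
where $(\ ,\ )$ is the product of the forms of 2.2. The operator $\Theta$ multiplies a vector whose weight covers each edge $a$ exactly $m_a$ times by $\prod_aT(a)^{m_a}$.

Consider the basis of monomials in the elements $1_af^m$ with $b_m(a)=0$. Each such element acts as $\hbar^{-1}$ times a matrix unit. By (5), (6), (8) and $A_0=\sum_mC_m$, the Gram determinant in this basis is
$$
\mathrm{const}\cdot\prod_{i=1}^k\Bigl[\prod_{j\ne0}T(\alpha_i+j\hbar)^{A_j(n)}\prod_m\Bigl(\frac{N(\alpha_i)}{b'(\alpha_i)}-m\hbar^{-2}T(\alpha_i)\Bigr)^{C_m(n)}\Bigr]. \tag{9}
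$$

It remains to change the basis. Modulo $\hat{\mathfrak p}$ we have
$$h^jf^m\equiv\sum_{b_m(a)=0}a^j\,1_af^m .$$
The change of monomial bases respects the PBW filtration, whose associated graded space is $S(\mathfrak g/\mathfrak p)$. Its determinant is thus $\prod_mV_m^{E_m(n)}$, where $V_m$ is the Vandermonde determinant of the points $\alpha_i-s\hbar$, $0\le s<m$.

Grouping ordered pairs of these points by the difference of their indices $s$ gives
$$
V_m^2=\pm\operatorname{Res}(b,b')^m\prod_{0<|j|<m}\operatorname{Res}\bigl(b,b(h+j\hbar)\bigr)^{m-|j|}.
$$
By (7), we must therefore multiply (9) by
$$\pm\operatorname{Res}(b,b')^{A_0(n)}\prod_{j\ne0}\operatorname{Res}\bigl(b,b(h+j\hbar)\bigr)^{A_j(n)}.$$
The first factor clears the denominators in (9), and we obtain (1). ∎

### 3. Arbitrary Parabolic Subalgebras

**3.0.** Let $\hbar\ne0$, and let $\mathfrak p$ and $\chi$ be arbitrary. We call $\mathfrak p$ a *polarization* if it is a maximal isotropic subspace for $\omega$. Equivalently, (3) is a nondegenerate form on $\mathbb C[h]/(b_m)$ for every $m$.

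Delete from the graph of 1.4 the edges that are roots of $T$ or multiple roots of $b_1$. Call the resulting components *strings*. Deleting the remaining roots of $b_1$ cuts the strings into *blocks*, which may be infinite.

For distinct blocks $B,B'$ of one string, let $\mu(B,B')$ be the sum of the numbers (5) over the roots of $b_1$ separating them. Let $g(B,B')$ be the number of vertices strictly between them. We call $B$ and $B'$ *linked* if
$$
\mu(B,B')\in\mathbb Z\quad\text{and}\quad \mu(B,B')+g(B,B')+\min(|B|,|B'|)>0 .
$$

**3.1. Theorem 2.** *For $\hbar\ne0$, the representation $M(\mathfrak p,\chi)$ is irreducible if and only if $\mathfrak p$ is a polarization and no two blocks are linked.*

The proof occupies 3.2–3.5. We contract $\mathfrak g^0$ so that the form splits into a Heisenberg part and a part coming from the strings.

**3.2.** The next lemma holds for any $\hbar$. Suppose that each graded component of $\mathfrak g^0$, or of one of its local summands, has an increasing filtration $\deg$ with values in $\frac12\mathbb Z$. Assume that $\sigma$ preserves $\deg$ and that
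$$
\deg[x,y]\le\deg x+\deg y,\qquad \omega(x,y)=0\ \text{ if }\deg x+\deg y<0. \tag{10}
$$
Take a PBW basis of the induced module. The degree of a monomial is the sum of the degrees of its factors.

**Lemma 2.** *Let $S_n$ be the sum of the degrees of the basis monomials of level $n$. If $S_n<0$, their Gram determinant is zero. If $S_n=0$, it equals the Gram determinant of the same monomials for the associated graded Lie algebra and cocycle.*

*Proof.* Commute the factors in $\langle uv,u'v\rangle$. The result is a sum of products of terms $\pm\omega(y,y')$, where $y,y'$ are iterated brackets. In each product, every factor of $\sigma(u)$ and of $u'$ is used exactly once.

By (10), the entry vanishes if $\deg u+\deg u'<0$. It equals its graded counterpart if $\deg u+\deg u'=0$, and all other graded entries vanish. In each term of the determinant the degrees of the entries add up to $2S_n$. Both assertions follow. ∎

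**3.3.** For vertices $i<j$ of one component, define three numbers:

- $\tau_{ij}$ is the total order of vanishing of $T$ on the edges between $i$ and $j$;
- $r_{ij}$ is the least $r$ with $X_{ji}t^r\in\mathfrak p^0$;
- $D_{ij}$ is the least $D\ge0$ such that $\chi_i-\chi_j$ vanishes on $(t^D)$.

Extend them symmetrically, with value zero for $i=j$.

By (4), $\omega(X_{ij}t^s,X_{ji}t^{s'})$ is the value of $\chi_i-\chi_j$ on a unit times $t^{\tau_{ij}+s+s'}$. Hence $D_{ij}\le\tau_{ij}+r_{ij}$. Moreover, $\mathfrak p$ is a polarization exactly when $r_{ij}=\max(D_{ij}-\tau_{ij},0)$ for all pairs.

Put
$$
\varepsilon_{ij}=\tfrac12\bigl(\max(D_{ij},1)-1\bigr),\qquad \deg X_{ij}t^s=\varepsilon_{ij}-\tfrac12\tau_{ij}-s .
$$
The definition of $D$ gives $\varepsilon_{il}\le\max(\varepsilon_{ij},\varepsilon_{jl})$. The product over edges in (4) has order $\frac12(\tau_{ij}+\tau_{jl}-\tau_{il})$ in $t$. So the degree of $X_{ij}t^s\cdot X_{jl}t^{s'}$ is the sum of the two degrees minus
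$$
\varepsilon_{ij}+\varepsilon_{jl}-\varepsilon_{il}\ \ge\ \min(\varepsilon_{ij},\varepsilon_{jl})\ \ge\ 0. \tag{11}
$$
Also, $\omega(X_{ij}t^s,X_{ji}t^{s'})\ne0$ forces $\tau_{ij}+s+s'\le D_{ij}-1\le2\varepsilon_{ij}$. Thus (10) holds.

The elements $X_{ji}t^s$ with $i<j$ and $0\le s<r_{ij}$ form a basis of $\mathfrak g^0/\mathfrak p^0$. For a pair with $r_{ij}>0$, their mean degree is
$$\tfrac12\bigl(\max(D_{ij},1)-\tau_{ij}-r_{ij}\bigr)\le0 .$$
If it is negative for some pair, then $S_{j-i}<0$, and the module is reducible by Lemma 2. In that case $\mathfrak p$ is not a polarization either, so the theorem holds. We may therefore assume that
$$
r_{ij}>0\ \Longrightarrow\ r_{ij}+\tau_{ij}=\max(D_{ij},1). \tag{12}
$$
Then $S_n=0$ for all $n$.

**3.4.** If $i<j<l$ and $\tau_{il}=0$, then
$$\max(r_{ij},r_{jl})\le r_{il}\le r_{ij}+r_{jl},$$
because $\mathfrak p^0$ is a subalgebra.

We claim that $i$ and $j$ lie in one string exactly when $\tau_{ij}=0$ and $D_{ij}\le1$. Every edge of a string has $\tau=0$ and $D\le r\le1$, which gives one implication. Conversely, (12) gives $r_{ij}\le1$, so every intermediate edge has $r\le1$ and $\tau=0$.

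It follows that, within a string, $r_{ij}$ is $0$ inside a block and $1$ between different blocks. For vertices in different strings, (12) shows that $r_{ij}>0$ implies $\varepsilon_{ij}>0$.

Now work in the associated graded algebra. Let $\mathfrak l$ be spanned by the $X_{ij}$ with $i,j$ in one string. It is the direct sum of the algebras $gl(S)$ over strings $S$.

Let $H=H_-\oplus H_+$ be spanned by the lower and upper triangular $X_{ij}t^s$ with $\varepsilon_{ij}>0$. By (11), the bracket vanishes on $H$, so $H$ generates a Heisenberg algebra in $U_\omega$. Strings are intervals, so $[\mathfrak l,H_+]\subset H_+$. Also $\omega(\mathfrak l,H)=0$. Consequently $H_+$ annihilates $U_\omega(\mathfrak l)v$.

Order the basis monomials as $yu$, with $y$ a monomial in $H_-$ and $u$ a monomial in $\mathfrak l$. Wick's rule gives
$$\langle yuv,\,y'u'v\rangle=\langle yv,y'v\rangle\,\langle uv,u'v\rangle .$$
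The first factor is a nondegenerate form. Indeed, for each pair $i<j$ that occurs, the graded cocycle pairs $X_{ij}t^s$ with $X_{ji}t^{s'}$ nontrivially exactly when $s+s'=r_{ij}-1$.

The second factor is, up to nonzero scalars on weight spaces, the form of a tensor product of generalized Verma modules over the $gl(S)$. Each is induced from the parabolic subalgebra defined by the blocks, with the weight $i\mapsto\chi_i(1)$. By Lemma 2, $M(\mathfrak p,\chi)$ is irreducible if and only if all these modules are.

**3.5.** First let $S$ be finite. We use Jantzen's criterion [11]. The generalized Verma module with highest weight $\Lambda$ is irreducible if and only if
$$\sum_\beta\ \sum_{w\in W_L}\operatorname{sgn}(w)\,e^{ws_\beta(\Lambda+\rho)}=0 .$$
Here $W_L$ is the Weyl group of the Levi subalgebra. The root $\beta$ runs over the positive roots outside the Levi subalgebra with $\langle\Lambda+\rho,\beta^\vee\rangle\in\mathbb Z_{>0}$.

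In our case the coordinates of $\Lambda+\rho$ in a block $B$ form a segment $I_B$ with step one. The reflection $s_\beta$ exchanges some $x\in I_B$ with some $y\in I_{B'}$, where $B$ precedes $B'$ and $x-y\in\mathbb Z_{>0}$. The inner sum is nonzero exactly when $x\notin I_{B'}$ and $y\notin I_B$. Different such exchanges give different $W_L$-orbits, so they cannot cancel.

Such $x$ and $y$ exist exactly when $\max I_B-\max I_{B'}$ and $\min I_B-\min I_{B'}$ are both positive integers. These two numbers are $\mu(B,B')+g(B,B')+|B|$ and $\mu(B,B')+g(B,B')+|B'|$. So the module is reducible exactly when two blocks are linked.

For infinite $S$, each weight space with its form is a weight space for a sufficiently long finite subinterval. The same conclusion follows.

Finally, suppose that (12) holds but $\mathfrak p$ is not a polarization. Then some pair has $r_{ij}=1$ and $\tau_{ij}=D_{ij}=0$. Its vertices lie in different blocks of one string with $\mu(B,B')=0$, and these blocks are linked. Theorem 2 is proved. ∎

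## Chapter 2. The Lie Algebra of Functions on a Hyperboloid: Reducibility and the Global Identity

### 1. Reducibility

**1.0.** In this section $\hbar=0$. The hyperboloid corresponds to a quadratic $T$ with distinct roots, and the cone to $T=-h^2/4$.

**Theorem 3.** *Let $\hbar=0$.*

1. *If $\mathfrak p$ has infinite codimension, then $M(\mathfrak p,\chi)$ is reducible for every $\chi$. If $T$ has no multiple roots, every proper parabolic subalgebra has infinite codimension.*
2. *The form of $M(b,N)$ is always degenerate on level 6. It is nondegenerate on all lower levels if and only if $b$ is coprime to $b'TN$.*
3. *Every $M(b,N)$ has infinite length.*

**1.1.** *Proof of part 1.* The algebra $\mathfrak g^0$ is now a direct sum over points $a\in\mathbb C$. The module, with its form, is the tensor product of the corresponding modules $M_a$.

Fix $a$ and put $x=h-a$. Let $\tau$ and $r_m$ be the orders of $T$ and $b_m$ at $a$. We have
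$$
[pf,gf^m]=(pg'-mp'g)f^{m+1},\qquad [e,pf^m]=-(p'T+mpT')f^{m-1}.
$$
In the first formula take $p=x^{r_1}$ and $g=x^{r_m}$ or $x^{r_m+1}$. This gives $r_{m+1}\le r_m+r_1$. Thus $r_m\le mr_1$, and only the roots of $b_1$ contribute.

For $m\ge2$, the second formula gives $r_{m-1}\le r_m+\tau-1$ unless $r_m=\tau=0$. In that case it gives $r_{m-1}=0$. So at a root of $b_1$ we have $r_m\ge m$ if $\tau=0$, and $r_m\ge1$ if $\tau=1$. This proves the statement about codimension.

Now choose $a$ with $\sum_mr_m=\infty$. Give $x^jf^m$ and $e^mx^j$ the weight $j+m\tau/2-1$. The weight of a bracket is at least the sum of the weights. By (3), $\omega$ vanishes on pairs of total weight greater than $2K$, where $K=(r_1+\tau)/2$. Therefore $\deg=K-\text{weight}$ satisfies (10).

For the module $M_a$ and $0<q<1$ we obtain
$$
\sum_nS_nq^n=\operatorname{ch}M_a\cdot\sum_m\frac{s_mq^m}{1-q^m},\qquad
s_m=r_m\Bigl(K+1-\frac{m\tau+r_m-1}2\Bigr).
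$$
All these series converge, since $r_m\le mr_1$. Whether $\tau\ge1$ or $\tau=0$, we have $s_m\le-mr_m/4$ for large $m$. Hence, as $q\to1$,
$$(1-q)\sum_m\frac{s_mq^m}{1-q^m}\longrightarrow\sum_m\frac{s_m}m=-\infty .$$
So some $S_n$ is negative, and Lemma 2 applies. ∎

**1.2.** *Proof of part 2.* Extracting powers of $\hbar$ from (1) gives the polynomial identity
$$
\begin{aligned}
\Delta_n=\mathrm{const}\cdot\hbar^{\nu_n}\operatorname{Res}(b,N)^{C_0(n)}
&\prod_{j\ne0}\operatorname{Res}\Bigl(b,\,T(h+j\hbar)\frac{b(h+j\hbar)-b(h)}{j\hbar}\Bigr)^{A_j(n)}\\
\times&\prod_{m\ne0}\operatorname{Res}\Bigl(b,\,Tb'-\frac{\hbar^2N}m\Bigr)^{C_m(n)},
\end{aligned} \tag{13}
$$
where
$$
\nu_n=k\Bigl(\sum_{j\ne0}A_j(n)-2\sum_{m\ne0}C_m(n)\Bigr)=k\Bigl(\sum_jA_j(n)-3A_0(n)+2C_0(n)\Bigr). \tag{14}
$$

A box with $x\ne y$ has pairwise distinct coordinates, or has $x=z\ne y$, or has $y=z\ne x$. By permuting the axes, each of the last two kinds occurs in total as often as the kind $x=y\ne z$. Therefore
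$$
\nu_n=\sum_{|\pi^1|+\dots+|\pi^k|=n}\bigl(\nu(\pi^1)+\dots+\nu(\pi^k)\bigr). \tag{15}
$$
The smallest plane partitions with $\nu>0$ are the six $1\times2\times3$ parallelepipeds. So $\nu_n=0$ for $n\le5$, and $\nu_6=6k$. At $\hbar=0$, each resultant in the two products of (13) becomes $\operatorname{Res}(b,Tb')$. Part 2 follows. ∎

**1.3.** *Proof of part 3.* Join the given point $(0,b,N)$ by a line to a point with $\hbar=1$ at which every $\Delta_n$ is nonzero. Use $\hbar$ as the coordinate on this line.

Let $M^j$ be the Jantzen filtration. It consists of the reductions modulo $\hbar$ of vectors whose pairings with all vectors are divisible by $\hbar^j$. The $M^j$ are submodules with zero intersection, and by (13)
$$\sum_{j\ge1}\dim M^j_n=\operatorname{ord}_\hbar\Delta_n\ge\nu_n .$$
If $M$ had finite length, some $M^J$ would vanish. We would then have $\nu_n\le J\dim M_n$ for all $n$. But (7) and (14) give
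$$
Z(q)^{-k}\sum_n\nu_nq^n\ \ge\ k\sum_m\frac{m(m-3)q^m}{1-q^m}\longrightarrow+\infty\qquad(q\to1).
$$
Since $\operatorname{ch}M=Z(q)^k$, this is a contradiction. ∎

**1.4. Remark.** Theorem 3 contradicts Theorems 1–3 of [2, Ch. 3]. The argument there applies Kirillov's irreducibility theorem, which requires a maximal isotropic *subspace*. For $b=h-\alpha$, formula (3) shows that $(h-\alpha)f^2$ lies in the kernel of $\omega$. It does not lie in $\mathfrak p_b$, so that hypothesis fails.

### 2. The Global Identity

**2.0.** From now on $k=1$, $b=h-\alpha$, and $N=c$ is a constant. We write $Z(q)=\sum_nP_nq^n$.

**2.1. Theorem 4.** *Identity (2) holds. If $cT(\alpha)\ne0$ at $\hbar=0$, then $\sum_\pi\nu(\pi)q^{|\pi|}$ is the generating function of the orders of vanishing of the $\Delta_n$ at $\hbar=0$.*

*Proof.* The second statement follows from (13) and (15).

By (7), the coefficient of $q^n$ in $\partial_aF_j|_{a=1}$ is $A_j(n)=A_{-j}(n)$. The coefficient of $q^n$ in $\partial_aG|_{a=1}$ is
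$$\sum_m\tfrac32m(m-1)E_m(n)=\tfrac32\Bigl(\sum_jA_j(n)-A_0(n)\Bigr).$$
By (14), this equals $\sum_jA_j(n)-C_0(n)+\frac12\nu_n$. That is the coefficient of $q^n$ on the right of (2). ∎

**2.2. Example.** We have $P_0,\dots,P_6=1,1,3,6,13,24,48$, and
$$\partial_aG|_{a=1}=Z(q)\,(3q^2+9q^3+21q^4+30q^5+57q^6+\dots).$$
The coefficient of $q^6$ is $39+54+63+30+57=243$. Without its last sum, the right side of (2) gives $6\cdot48-48=240$. The last sum supplies the missing $3$.

The degeneracy on level 6 can also be checked without Theorem 1. Let $\hbar=0$ and $T(\alpha)\ne0$. Locally at $\alpha$ we may replace $e$ by $e/T$, and so assume $T=1$.

Give $(h-\alpha)^jf^m$ and $e^m(h-\alpha)^j$ the degree $j-1$. The bracket preserves this grading. The cocycle is proportional to $c$ and is supported in total degree $-2$. The degrees of the 48 monomials of level 6 add up to $243-288=-45$, so their Gram determinant is a constant times $c^{45}$. Every entry is divisible by $c$, so the determinant is divisible by $c^{48}$. Hence it vanishes.

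### 3. The Jantzen Filtration and Higher Derivatives

**3.0.** Fix $\alpha$ and $c$, and allow $T$ to depend polynomially on $\hbar$, as in 0.2. Assume that $cT(\alpha)\ne0$ at $\hbar=0$.

Let $\eta_1\le\dots\le\eta_{P_n}$ be the exponents of the elementary divisors, over $\mathbb C[[\hbar]]$, of the Gram matrix on level $n$. The number of $i$ with $\eta_i=j$ is the dimension of the $n$th level of $M^j/M^{j+1}$.

For a basis monomial in the elements $(h-\alpha)^jf^m$, $0\le j<m$, let $w$ be the sum of $2(j-1)$ over its factors. Let $w_1\le\dots\le w_{P_n}$ be these numbers on level $n$. They are read off from $G$:
$$G=\sum_nq^n\sum_ia^{n+w_i/2}.$$
In these terms, (2) says that $\sum_i(\eta_i-w_i)=2C_0(n)$. The next theorem compares the two sequences themselves.

**3.1. Theorem 5.** *There is an absolute constant $C$ such that, for $n\ge2$ and $1\le s\le P_n$,*
$$
0\le\sum_{i\le s}(\eta_i-w_i)\le CP_n\,n^{1/2}\log^2n. \tag{16}
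$$
*If $i$ is chosen uniformly, then $(\eta_i-n)/n^{2/3}$ converges as $n\to\infty$, in distribution and with all moments, to the normal law with*
$$\text{mean }-\frac{3\zeta(2)}{(2\zeta(3))^{2/3}}\qquad\text{and variance }\frac1{(2\zeta(3))^{1/3}} .$$

In particular, the irreducible quotient $M/M^1$ occupies a proportion of level $n$ that decays faster than any power of $n$.

To prove (16), we bound the order of a minor at $\mu=0$ by subtracting its zeros at the other integers from its degree. The proof occupies 3.2–3.5.

**3.2. Lemma 3.** *Over $\mathbb C[[\hbar]]$, the Gram matrix on level $n$ is equivalent to $W\Phi(\mu)W$, where*
$$
W=\operatorname{diag}(\hbar^{w_i/2}),\qquad \mu=\frac{\hbar^2c}{T(\alpha)},\qquad
\Phi(\mu)=Y^{\mathsf T}\operatorname{diag}\Bigl(\prod_m(\mu-m)^{d_m(\pi)}\Bigr)_{|\pi|=n}Y,
$$
*and $Y$ is a constant real invertible matrix.*

*Proof.* For all but countably many $\hbar$, the description in Ch. 1, 2.3 applies. Put $a_0=\alpha$.

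The elements of $\hat{\mathfrak n}_-$ vanishing at all points of $\alpha+\hbar\mathbb Z$ form an ideal of $\hat{\mathfrak n}_-$ contained in $\hat{\mathfrak p}$. They therefore act by zero. So $(h-\alpha)^jf^m$ acts on $Ind_\mu$ as
$$\hbar^{j-1}\sum_l(-l)^jX_{l,l-m}.$$
The action of strictly lower triangular matrices is real and independent of $\mu$. Thus the $i$th basis monomial is $\hbar^{w_i/2}$ times a constant real vector. By (6), the Gram matrix of $(\ ,\ )_\mu$ is $W\Phi(\mu)W$.

It remains to treat the operator $\Theta$ in (8). It is induced by the endomorphism $pf^m\mapsto pT_mf^m$ of $\mathfrak n_-$, which preserves $\mathfrak n_-\cap\mathfrak p_b$. Hence its matrix in the monomial basis is polynomial in $\hbar$. Its determinant is $\prod_jT(\alpha+j\hbar)^{A_j(n)}$, a unit of $\mathbb C[[\hbar]]$. ∎

**3.3.** Let $\mathbf E_n$ denote the average over plane partitions of size $n$.

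**Lemma 4.** *For each $n\ge2$ there is a summable sequence $x_m\ge0$ such that*
$$\sum_m\mathbf E_n|d_m-x_m|=O(n^{1/2}\log^2n).$$

*Proof.* Put $\epsilon=(2\zeta(3)/n)^{1/3}$ and $q=e^{-\epsilon}$. Let $\mathbf P(\pi)=q^{|\pi|}/Z(q)$, with expectation $\mathbf E$, and set $x_m=\mathbf Ed_m$.

Wright's formula [14] is $P_n\sim\mathrm{const}\cdot n^{-25/36}\exp(3\zeta(3)\epsilon^{-2})$. Also
$$\log Z(q)=\sum_{l\ge1}\frac1{4l\sinh^2(l\epsilon/2)}\le\zeta(3)\epsilon^{-2}.$$
Since $n\epsilon=2\zeta(3)\epsilon^{-2}$, it follows that $\mathbf P(|\pi|=n)\ge1/(C'n)$ for an absolute constant $C'$. Hence
$$
\mathbf E_n\xi\le C'n\,\mathbf E\xi\qquad\text{for every }\xi\ge0. \tag{17}
$$

Under $\mathbf P$, the diagram $\kappa(\pi)$ has the Schur measure, proportional to $s_\kappa(q^{1/2},q^{3/2},\dots)^2$. By Okounkov's theorem [15], the set $\{\kappa_i-i\}$ is a determinantal process with kernel $\sum_{l\ge1}J_{x+l}J_{y+l}$, where
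$$\sum_lJ_lz^l=\prod_{i\ge1}\frac{1-q^{i-1/2}z^{-1}}{1-q^{i-1/2}z}.$$
This function has real coefficients and modulus one on the unit circle, so the kernel is an orthogonal projection. The holes form the determinantal process of the complementary projection.

For $m\ge0$, $d_m$ is the number of points in $[m,\infty)$. For $m<0$, it is the number of holes in $(-\infty,m)$. In a determinantal process with Hermitian kernel, the number of points in a set of finite expected count is distributed as a sum of independent Bernoulli variables [16]. Therefore
$$\mathbf E\exp\bigl(\theta(d_m-x_m)\bigr)\le\exp(\theta^2x_m)\qquad(|\theta|\le1).$$
Take $\theta=\pm(1+x_m)^{-1/2}$. Then (17) and Jensen's inequality give
$$
\mathbf E_n|d_m-x_m|\le(1+x_m)^{1/2}\log(6C'n). \tag{18}
$$

By (7), $\sum_mx_m=\mathbf E\operatorname{tr}_0=\sum_llq^l/(1-q^l)=O(\epsilon^{-2})$. By the symmetry of the axes and (7),
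$$x_m\le\mathbf E\operatorname{tr}_m\le q^{|m|}\,\mathbf E\operatorname{tr}_0 .$$
Put $L=3\epsilon^{-1}\log n$. By (17), the terms with $|m|>L$ contribute $O(1)$ to the sum in the lemma. By (18) and the Cauchy–Schwarz inequality, the others contribute
$$O\bigl((L+L^{1/2}\epsilon^{-1})\log n\bigr)=O(n^{1/2}\log^2n).\qquad∎$$

**3.4.** *Proof of (16).* The sum $\eta_1+\dots+\eta_s$ is the least order in $\hbar$ of an $s\times s$ minor of $W\Phi W$. Since $\Phi$ is polynomial in $\mu$, this sum is at least $w_1+\dots+w_s$.

Let $\Phi_s(\mu)$ be the leading principal $s\times s$ minor of $\Phi$. Since $\mu$ has order 2 in $\hbar$,
$$\sum_{i\le s}(\eta_i-w_i)\le2\operatorname{ord}_{\mu=0}\Phi_s .$$
By the Cauchy–Binet formula,
$$\Phi_s(\mu)=\sum_I\gamma_I\prod_{\pi\in I}\prod_m(\mu-m)^{d_m(\pi)},$$
where $I$ runs over the $s$-element sets of plane partitions of size $n$. The $\gamma_I$ are squares of real minors of $Y$, and they are not all zero. So $\Phi_s$ is positive for large real $\mu$, and in particular it is a nonzero polynomial.

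Put $\Omega=P_n\sum_m\mathbf E_n|d_m-x_m|$. A plane partition contains a cube of side $d_0$, so $d_0\le n^{1/3}$. The expansion above therefore gives
$$
\deg\Phi_s\le sn^{1/3}+s\sum_{m\ne0}x_m+\Omega,\qquad
\sum_{m\ne0}\operatorname{ord}_{\mu=m}\Phi_s\ge s\sum_{m\ne0}x_m-\Omega .
$$
Subtracting, we get $\operatorname{ord}_{\mu=0}\Phi_s\le sn^{1/3}+2\Omega$. Lemma 4 now gives (16). ∎

**3.5.** *Proof of the limit law.* Match $(h-\alpha)^jf^m$ with the variable $y_{m-1-j,\,j}$ of Ch. 1, 2.2. Since $2(j-1)-m=j-(m-1-j)-3$, the numbers $w_i-n$ are distributed as
$$\Xi-3\operatorname{tr}_0,\qquad \Xi=\sum_{j>0}(\operatorname{tr}_j-\operatorname{tr}_{-j}),$$
on a uniformly chosen plane partition of size $n$.

Morrison [12] proves that $\Xi/n^{2/3}$ converges, with all moments, to the centered normal law of variance $(2\zeta(3))^{-1/3}$. By Kamenov and Mutafchiev [13], $\operatorname{tr}_0/n^{2/3}$ tends in probability to $\zeta(2)(2\zeta(3))^{-2/3}$. The moments of $\operatorname{tr}_0/n^{2/3}$ are bounded, by Markov's inequality, (17), and
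$$\mathbf E\exp(\epsilon\operatorname{tr}_0/2)=\prod_m\Bigl(\frac{1-q^m}{1-q^{m-1/2}}\Bigr)^m=\exp O(\epsilon^{-1}).$$
So $(w_i-n)/n^{2/3}$ has the limit law stated in the theorem, and its moments are bounded.

Consider the quantile functions of $(\eta_i-n)/n^{2/3}$ and $(w_i-n)/n^{2/3}$. By (16), their integrals over any subinterval of $(0,1)$ differ by $O(n^{-1/6}\log^2n)$. Both are monotone, and the second converges locally uniformly to the continuous quantile function of the normal law. Hence the first has the same limit. This proves convergence in distribution.

For the moments we need one more inequality. The matrix $\Phi^{-1}$ has a pole of order at most $n^{1/3}$ at $\mu=0$. Applying the first argument of 3.4 to $W^{-1}\Phi^{-1}W^{-1}$ gives
$$\sum_{i>s}\eta_i\le\sum_{i>s}(w_i+2n^{1/3})\qquad(0\le s<P_n).$$
This inequality and the left inequality of (16) are weak majorizations. Applied to monotone convex functions, they give, for every $r\ge1$,
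$$
\sum_i(\eta_i-n)_+^r\le\sum_i(w_i+2n^{1/3}-n)_+^r,\qquad \sum_i(n-\eta_i)_+^r\le\sum_i(n-w_i)_+^r,
$$
where $x_+=\max(x,0)$. Thus every absolute moment of $(\eta_i-n)/n^{2/3}$ is bounded in $n$. Together with convergence in distribution, this gives convergence of all moments. Theorem 5 is proved. ∎
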